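# When does convolution extend to a toric variety?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Nolan proved that, on a smooth complete toric variety of Bondal–Ruan type, push–pull along the closure of the graph of torus multiplication is a symmetric monoidal structure. We replace their hypothesis by a necessary and sufficient condition, which holds for strictly more varieties. More generally, we show that commutative associative extensions of convolution are in bijection with full strong exceptional collections of line bundles. We also prove their conjecture on Cox categories for every semiprojective toric variety.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero. Functors are derived, and derived categories are regarded as $k$-linear stable $\infty$-categories.

Let $X$ be a toric variety of dimension $n$, with torus $T$, character lattice $M$, fan $\Sigma$ and primitive ray vectors $v_\rho$ ($\rho\in R$). Unless stated otherwise, $X$ is smooth and complete. For $\theta\in M_{\mathbb R}$ put $\theta_\rho=\langle\theta,v_\rho\rangle$. This embeds $M$ in $\mathbb Z^R$, which we order coordinatewise. For $a\in\mathbb Z^R$ put
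$$\mathcal O(a)=\mathcal O\Big(\sum a_\rho D_\rho\Big),\qquad P_a=\{\theta:\theta_\rho\le a_\rho\text{ for all }\rho\}.$$
Write $z^m=\chi^{-m}$. Then $z^m$ is a section of $\mathcal O(a)$ on the chart $U_\sigma$ exactly when $m_\rho\le a_\rho$ for all $\rho\in\sigma$.

For a set $S$ of divisor classes, choose representatives in $\mathbb Z^R$. Let $Q_S$ be the category with these objects whose morphisms $a\to b$ are the monomial maps $z^m:\mathcal O(a)\to\mathcal O(b)$, that is, the $m\in M$ with $a+m\le b$. Functors on $Q_S^{op}$ carry the pointwise, or *quiver*, tensor product. The *Bondal–Thomsen collection* is the finite set
$$\Theta=\widetilde\Theta/M,\qquad \widetilde\Theta=\{\lceil\theta\rceil:=(\lceil\theta_\rho\rceil)_\rho\ :\ \theta\in M_{\mathbb R}\}.$$
For $\mathbb P^n$ it is $\{\mathcal O,\dots,\mathcal O(n)\}$. It is denoted $-\Theta_X$ in [IN].

Let $Z_\ell\subset X^{\ell+1}$ be the closure of the graph of multiplication $T^\ell\to T$, let $Z_\ell^\nu$ be its normalization, and put $Z=Z_2$.

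### Previous results

The variety $X$ is of *Bondal–Ruan type* if $\Theta$ is a full strong exceptional collection. The main theorem of Ito and Nolan [IN], which builds on [Bo, FH, HHL], concerns this case. It says that push–pull along $Z$ extends to a symmetric monoidal structure on $\operatorname{Perf}X$. It identifies this structure with the quiver tensor product for $\Theta$ and relates it to the tensor product of constructible sheaves on $M_{\mathbb R}/M$.

They also attach a Fourier–Mukai product to any full strong exceptional collection of line bundles. Outside Bondal–Ruan type, already for Hirzebruch surfaces, they have no push–pull description of it. In [IN, §7.2] they conjecture a version of their theorem for the Cox category of [BBB+]. I know of no later work that removes the Bondal–Ruan hypothesis, gives a converse, or proves the conjecture.

### New results

Each $U_\sigma$ is a monoid, so multiplication is a morphism on $\Omega=\bigcup_\sigma U_\sigma\times U_\sigma$. Let $\Gamma\subset\Omega\times X$ be its graph, and let $T^2$ act on $X^3$ by $(s,t)(x_1,x_2,x_3)=(sx_1,tx_2,stx_3)$.

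An **extension of convolution** is an object $K\in\operatorname{Perf}(X^3)$ admitting a $T^2$-equivariant structure for which $K|_{\Omega\times X}\cong\mathcal O_\Gamma$ equivariantly. Examples are $\mathcal O_Z$ and the pushforward of $\mathcal O_{Z^\nu}$. Put
$$F\star G=p_{3*}(K\otimes p_1^*F\otimes p_2^*G),\qquad N_a(K)=p_{12*}(K\otimes p_3^*\mathcal O(-a)).$$
Call $\mathcal O(a)$ **multiplicative** if $N_a(K)$ is a line bundle in degree zero. Let $\mathcal M(K)\subset\operatorname{Pic}X$ be the set of multiplicative classes.

**Theorem A.** *Let $X$ be any smooth complete toric variety and $K$ an extension of convolution. Then $\mathcal M(K)$ is a strong exceptional collection, and the following are equivalent.*

1. *The product $\star$ is commutative and associative on isomorphism classes of objects of $\operatorname{Perf}X$.*
2. *The product $\star$ extends to a symmetric monoidal structure on $\operatorname{Perf}X$.*
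3. *The collection $\mathcal M(K)$ is full.*

*In that case $\star$ is the quiver tensor product for $\mathcal M(K)$. The map $K\mapsto\mathcal M(K)$ is a bijection from isomorphism classes of such $K$ to full strong exceptional collections of line bundles, regarded as subsets of $\operatorname{Pic}X$.*

For $K=\mathcal O_Z$ this says exactly when the Ito–Nolan product is associative. The next theorem gives a polyhedral criterion. For $\ell\ge2$, let $\Theta_\ell$ be the set of nef classes $a$ such that, for any $\ell$ cones of $\Sigma$, some $\theta\in P_a$ satisfies $\theta_\rho>a_\rho-1$ for all rays $\rho$ of these cones. The sets $\Theta_\ell$ decrease, and for large $\ell$ they equal the set $\Theta^{\rm nef}$ of nef members of $\Theta$.

**Theorem B.** *Let $X$ be a smooth complete toric variety.*

1. *Push–pull along $Z^\nu$ is associative if and only if $\Theta_2$ generates $\operatorname{Perf}X$. In that case $Z$ is normal, and push–pull along $Z$ is the quiver tensor product for $\Theta_2$.*
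2. *The push–pull operations along the $Z^\nu_\ell$, $\ell\ge2$, are the $\ell$-fold products of a symmetric monoidal structure if and only if $\Theta^{\rm nef}$ generates $\operatorname{Perf}X$. In that case every $Z_\ell$ is normal and $\Theta_2=\Theta^{\rm nef}$.*

Part 2 covers all varieties of Bondal–Ruan type (see §5), and many others.

**Corollary.** *Consider push–pull along $Z$.*

1. *It is symmetric monoidal for all 18 smooth toric Fano threefolds, including the two that are not of Bondal–Ruan type.*
2. *In Picard rank two, it is associative if and only if $X$ is the projective bundle of lines in $\mathcal O^{r}\oplus\mathcal O(-c)$ over $\mathbb P^s$, with $r,s\ge1$ and $c\ge0$. This includes every Hirzebruch surface. For $c\ge2$ these varieties are not of Bondal–Ruan type.*
3. *On the counterexamples to King's conjecture in [HP, Ef], it is not associative, and neither is any other commutative extension of convolution.*

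For the Cox category no generation hypothesis is needed. Let $X$ be any semiprojective toric variety. Let $X_i$ be the smooth toric orbifolds of the maximal chambers of its secondary fan. Choose a smooth toric orbifold $\widetilde X$ with proper birational toric maps $\pi_i:\widetilde X\to X_i$. Following [BBB+], let $D_{\rm Cox}$ be the thick subcategory generated by the $\pi_i^*\operatorname{Perf}X_i$, and let $\operatorname{QC}_{\rm Cox}\subset\operatorname{QC}(\widetilde X)$ be its closure under colimits. The union of the mirror Lagrangians of the $X_i$ is
$$\Lambda_{\rm Cox}=\bigcup_i\bigcup_{\sigma\in\Sigma_i}\{\theta:\theta_\rho\in\mathbb Z\text{ for }\rho\in\sigma\}\times(-\sigma)\ \subset\ T^*(M_{\mathbb R}/M).$$
Let $\widetilde Z$ be the normalized closure of the graph of multiplication in $\widetilde X^3$, with projections $p_1,p_2,p_3$. Define
$$F\star G=p_{3*}p_{12}^*(F\boxtimes G),\qquad F\star'G=\omega_{\widetilde X}^{-1}\otimes p_{3*}\big(\omega_{\widetilde Z}\otimes p_{12}^*(F\boxtimes G)\big).$$

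**Theorem C.** *For every semiprojective toric variety, $\operatorname{QC}_{\rm Cox}$ is closed under $\star$ and $\star'$, and $\operatorname{Sh}_{\Lambda_{\rm Cox}}(M_{\mathbb R}/M)$ is closed under $\otimes_k$. Both products extend to symmetric monoidal structures, with symmetric monoidal equivalences*
$$(\operatorname{QC}_{\rm Cox},\star)\simeq(\operatorname{Fun}(Q_\Theta^{op},D(k)),\otimes),$$
$$(\operatorname{QC}_{\rm Cox},\star')\simeq(\operatorname{Fun}(Q_\Theta,D(k)),\otimes)\simeq(\operatorname{Sh}_{\Lambda_{\rm Cox}}(M_{\mathbb R}/M),\otimes_k).$$
*For both structures, pushforward from $T$ is symmetric monoidal with respect to convolution on $\operatorname{QC}(T)$.*

The conjecture in [IN, §7.2] asks for the second line, for smooth $X$ and some birationally glued product extending convolution. Theorem C proves it with the explicit product $\star'$. We treat both kernels because $Q_\Theta$ need not be equivalent to its opposite.

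## 2. Multiplicative bundles and filtrations

Fix an extension $K$ and its equivariant structure. On $\Omega$ we have $N_a(K)=\mathcal O(-a)\boxtimes\mathcal O(-a)$, and a monomial $z^m$ acts as $z^m\boxtimes z^m$. The complement of $\Omega$ has codimension at least two, because $\Omega$ contains $T\times X$ and $X\times T$. For multiplicative bundles, these identifications therefore extend equivariantly to $X^2$.

The following is essentially the construction of [IN].

**Lemma 1.** *Let $S$ be a full strong exceptional collection of line bundles. The kernel $K_S$ of its quiver tensor product is an extension of convolution. Up to isomorphism, it is the only extension for which every member of $S$ is multiplicative.*

*Proof.* For a smooth variety $Y$, tilting gives an equivalence
$$\operatorname{Perf}(Y\times X)\simeq\operatorname{Fun}(Q_S^{op},\operatorname{Perf}Y),\qquad K\mapsto\big(a\mapsto p_{Y*}(K\otimes\mathcal O(-a))\big).$$
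Its inverse is derived tensor product over $Q_S$ with $a\mapsto\mathcal O(a)$.

For $Y=X^\ell$, the kernel $K_{S,\ell}$ of the $\ell$-fold quiver product corresponds to the diagram $a\mapsto\mathcal O(-a)^{\boxtimes\ell}$, with monomials acting diagonally. The bar complex makes $K_S=K_{S,2}$ equivariant. Over $\Omega$ its diagram is that of $\mathcal O_\Gamma$, so it is an extension.

If every member of $S$ is multiplicative for $K$, then $K$ has the same diagram as $K_S$. This is a diagram of sheaves in degree zero, so there is no higher coherence to check. ∎

We next attach a filtration to each ray. Write $\operatorname{Perf}^T X\subset\operatorname{QC}^T X$ for the equivariant categories. By the Cox construction they are generated by the $\mathcal O(b)$. Let $\mathcal O_\sigma(b)$ be the pushforward to $X$ of $\mathcal O(b)|_{U_\sigma}$. For $\sigma=0$ this is $\mathcal O_T$, independently of $b$.

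Let $\lambda:\mathbb A^1=\operatorname{Spec}k[q]\to U_\rho$ extend the cocharacter $v_\rho$, and put $e_\rho=\lambda(0)$. For $F\in\operatorname{QC}^TX$ consider
$$\mathcal R_\rho F=p_{13*}\big((\lambda\times1\times1)^*K\otimes p_2^*F\big)\in\operatorname{QC}(\mathbb A^1\times X).$$
Let $(s,t)\in\mathbb G_m\times T$ act on $\mathbb A^1\times X^2$ by $(sq,\lambda(s)^{-1}tx_2,tx_3)$. This makes $\mathcal R_\rho F$ a graded $k[q]$-module in $\operatorname{QC}^TX$. Let $E_\rho^{\le j}F$ be its part of degree $j$, and let $E_\rho^jF$ be the cofiber of $q:E_\rho^{\le j-1}F\to E_\rho^{\le j}F$.

The fibers at $q=1$ and $q=0$ give
$$\operatorname*{colim}_jE_\rho^{\le j}F=F,\qquad\bigoplus_jE_\rho^jF=\mathcal O_{e_\rho}\star F.\tag{1}$$
These functors are $k$-linear and preserve colimits. If $F$ is perfect, so is $\mathcal R_\rho F$, and the filtration is then finite with perfect terms.

Suppose $\rho\in\sigma$, and let $\sigma'$ be the facet of $\sigma$ omitting $\rho$. Since $K=\mathcal O_\Gamma$ over $U_\sigma^2$, the object $\mathcal R_\rho\mathcal O_{\sigma'}(b)$ is the module $k[q]\otimes H^0(U_{\sigma'},\mathcal O(b))$ on $\mathbb A^1\times U_\sigma$, pushed forward. The element $q^iz^m$ has degree $i+m_\rho$. Hence
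$$E_\rho^{\le b_\rho}\mathcal O_{\sigma'}(b)\to\mathcal O_{\sigma'}(b)\quad\text{is the inclusion of }\mathcal O_\sigma(b).\tag{2}$$

Say that an exact functor $E$ on $\operatorname{QC}^TX$ is **concentrated at** $a\in\mathbb Z^R$ if, for every $\rho$:

- $E\circ E_\rho^{\le j}=0$ for $j<a_\rho$;
- $E\circ E_\rho^{\le j}\to E$ is an isomorphism for $j\ge a_\rho$.

Put $H_a=\operatorname{RHom}^T(\mathcal O(a),-)$.

**Lemma 2.** *If $a$ is multiplicative, then $H_a$ is concentrated at $a$. If $a$ and $b$ are multiplicative, then $H_a(\mathcal O(b))$ is $k$ when $a\le b$ and is zero otherwise. Consequently $\mathcal M(K)$ is a strong exceptional collection.*

*Proof.* Base change and $N_a(K)=\mathcal O(-a)^{\boxtimes2}$ give
$$H_a(\mathcal R_\rho F)=\lambda^*\mathcal O(-a)\otimes H_a(F)=q^{a_\rho}k[q]\otimes H_a(F)$$
as graded modules. This proves the first claim.

If $a\le b$, the Čech complex gives $H_a(\mathcal O(b))=k$. Suppose instead that $a_\rho>b_\rho$, and let $C$ be the cofiber of $E_\rho^{\le b_\rho}\mathcal O(b)\to\mathcal O(b)$. Then $H_b(C)=0$, so the map $\mathcal O(b)\to C$ is zero. But $H_a$ takes this map to an isomorphism. Hence $H_a(\mathcal O(b))=0$.

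Summing over translates by $M$ shows that there are no higher Ext groups between multiplicative bundles. Effectivity partially orders their classes, because $X$ is complete. They therefore form a strong exceptional collection, which is finite because $K_0(X)$ has finite rank. ∎

## 3. Proof of Theorem A

Lemmas 1 and 2 give (3)⇒(2) and identify the product. The implication (2)⇒(1) is clear. Also $\mathcal M(K_S)=S$, since $\mathcal M(K_S)$ is an exceptional collection containing the full collection $S$. It remains to prove (1)⇒(3), so assume (1).

Call $F\in\operatorname{Perf}^TX$ *pure of weight $a$* if $E_\rho^jF=0$ for all $\rho$ and all $j\ne a_\rho$. Order the rays as $\rho_1,\dots,\rho_d$, and put
$$E_a=E_{\rho_1}^{a_{\rho_1}}\circ\cdots\circ E_{\rho_d}^{a_{\rho_d}}.$$
Every $F\in\operatorname{Perf}^TX$ is a finite iterated extension of the $E_aF$, each occurring once.

**Step 1: pure objects generate $\operatorname{Perf}^TX$.**

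We use the fact, going back to [GG], that an indecomposable equivariant object remains indecomposable after forgetting equivariance. To see it, let $A$ be its finite-dimensional algebra of non-equivariant endomorphisms. Then $A^T$ is local, and so is its quotient $(A/\operatorname{rad}A)^T$. A torus acting on a product of matrix algebras fixes a complete set of primitive orthogonal idempotents. Thus $A/\operatorname{rad}A=k$.

Given $F$, put $G=\bigoplus_aE_aF$. By (1) in §2,
$$G\cong\mathcal O_{e_{\rho_1}}\star(\cdots\star(\mathcal O_{e_{\rho_d}}\star F)).$$
The point $e_\rho$ is idempotent in $U_\rho$, so $\mathcal O_{e_\rho}\star\mathcal O_{e_\rho}\cong\mathcal O_{e_\rho}$. Commutativity and associativity now give $\mathcal O_{e_\rho}\star G\cong G$ in $\operatorname{Perf}X$, for every $\rho$.

Write $G=\bigoplus_iG_i$ as a sum of equivariant indecomposables. Then
$$\bigoplus_i\bigoplus_jE_\rho^jG_i\cong\bigoplus_iG_i\qquad\text{in }\operatorname{Perf}X.$$
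For each $i$, at least one $E_\rho^jG_i$ is nonzero. Counting indecomposable summands by Krull–Schmidt shows that exactly one is nonzero. This holds for every $\rho$, so every $G_i$ is pure.

**Step 2: there are objects $W_a$ with $E_a\cong H_a(-)\otimes W_a$.**

Let $F$ be pure of weight $b$. Then $E_\rho^{\le j}F$ is zero for $j<b_\rho$ and maps isomorphically to $F$ for $j\ge b_\rho$. Also $E_aF=0$ unless $a=b$. So the conditions for $E_a$ to be concentrated at $a$ hold on pure objects. By Step 1 and preservation of colimits, they hold on all of $\operatorname{QC}^TX$.

Apply formula (2) repeatedly. If $a_\rho\le b_\rho$ for all $\rho\in\sigma$, then $E_a\mathcal O_\sigma(b)\to E_a\mathcal O_T$ is an isomorphism. Otherwise $E_a\mathcal O_\sigma(b)=0$. The same statements hold directly for $H_a$, with $H_a(\mathcal O_T)=k$.

Put $W_a=E_a\mathcal O(a)$. The Čech resolution of $\mathcal O(a)$ shows that $W_a\to E_a\mathcal O_T$ is an isomorphism. The natural evaluation map
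$$H_a(F)\otimes W_a\to E_aF$$
is therefore an isomorphism for every $F=\mathcal O_\sigma(b)$. By Čech resolutions it is an isomorphism for every $\mathcal O(b)$, and hence for every $F$.

**Step 3: if $W_a\ne0$, then $a$ is multiplicative.**

By Step 2, $H_a$ is concentrated at $a$. Hence
$$H_a(\mathcal O_{e_\rho}\star F)=H_a(E_\rho^{a_\rho}F)\cong H_a(F),$$
naturally in $F\in\operatorname{Perf}^TX$. The left side is corepresented by the dual of $N_a(K)|_{\{e_\rho\}\times X}$. By Yoneda, this restriction is $\mathcal O(-a)$. It follows that for every $F\in\operatorname{Perf}X$, equivariant or not,
$$\operatorname{RHom}(\mathcal O(a),\mathcal O_x\star F)\cong\operatorname{RHom}(\mathcal O(a),F)\tag{3}$$
when $x=e_\rho$. Formula (3) also holds for $x\in T$, since $\mathcal O_x\star-$ is then translation.

Every closed point of $X$ is a product, inside one chart, of an element of $T$ and some of the $e_\rho$. By associativity, (3) holds for all $x$. Taking $F=\mathcal O_y$ shows that every derived fiber of $N_a(K)$ at a closed point is $k$ in degree zero. Thus $N_a(K)$ is a line bundle.

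**Step 4: fullness.**

Let $I=\{a:W_a\ne0\}$. By Steps 2 and 3 and Lemma 2, for $a\in I$ the bundle $\mathcal O(a)$ is a finite iterated extension of the $W_b$ with $b\in I$ and $b\le a$, each occurring once. In particular there are finitely many such $b$.

By induction, $W_a$ lies in the subcategory generated by the $\mathcal O(b)$ with $b\in I$. By Step 2, that subcategory is all of $\operatorname{Perf}^TX$. So the multiplicative bundles generate every line bundle, and hence $\operatorname{Perf}X$. ∎

## 4. A convexity lemma

For Theorem C we need orbifolds. In this section, $Y$ is a smooth toric orbifold or the normalized closure of a subtorus in one. It has charts without higher cohomology, indexed by the cones of a fan $\Delta$.

An equivariant line bundle $\mathcal O(\psi)$ has a support function $\psi$, with $\psi(v_\rho)=a_\rho$ for $\mathcal O(a)$. The function $1$ is a section on the chart of a cone $C$ exactly when $\psi\ge0$ on $C$. We identify $\omega_Y$ with the ideal of the reduced toric boundary. Then $1$ is a section of $\omega_Y(\psi)$ on that chart exactly when $\psi>0$ on $C\setminus0$.

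The torus-invariant parts of cohomology are
$$R\Gamma(Y,\mathcal O(\psi))_0=R\Gamma(|\Delta|,\{\psi<0\};k),\qquad R\Gamma(Y,\omega_Y(\psi))_0=R\Gamma(|\Delta|,\{\psi\le0\}\setminus0;k).\tag{4}$$
This is the usual argument of [CLS, §9.1]. The indicated set, which we call the *bad set*, meets each cone in a convex set. So the Čech complex agrees with the Mayer–Vietoris complex of the pair. In particular, (4) is $k$ if the bad set is empty, and zero if it is contractible.

On a maximal chart $U_\sigma$ of a smooth orbifold, an equivariant sheaf is a $\mathbb Z^n$-graded module. Its graded pieces are the invariant sections of its twists by $\mathcal O(b)$, where $b$ runs over linear functions integral on the ray vectors of $\sigma$. Thus (4) computes toric pushforwards.

For a polyhedron $P$, write $h_P(u)=\sup_{\theta\in P}\langle\theta,u\rangle$.

**Lemma 3.** *Suppose $|\Sigma|$ is convex and full-dimensional, and $P=P_a$ is nonempty. Let $X_1,\dots,X_\ell$ be smooth toric orbifolds whose fans have support $|\Sigma|$ and ray vectors among the $v_\rho$. Let $f:Y\to\prod X_i$ be proper, birational and toric. Suppose $h_P(u_1+\dots+u_\ell)$ is the support function of a line bundle $\mathcal L$ on $Y$. Fix maximal cones $\sigma_i$, and let $J\subset R$ be the set of all their rays.*

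(a) *If some $\theta\in P$ has $\theta_\rho>a_\rho-1$ for all $\rho\in J$, then over $\prod U_{\sigma_i}$,*
$$f_*\mathcal L^{-1}=\boxtimes_i\mathcal O_{X_i}(-a),\qquad f_*(\omega_Y\otimes\mathcal L)=\boxtimes_i\,\omega_{X_i}(a).$$

(b) *If there is no such $\theta$, and $h_P(v_\rho)=a_\rho$ for all $\rho\in J$, then $f_*\mathcal L^{-1}$ has a nonzero cohomology sheaf in positive degree.*

The case $\ell=1$ of the first formula contains the $\Theta$-Transform Lemma of [BBB+]. The passage from a subset of the fan to a subset of $P$ is in the spirit of [AP].

*Proof.* Put $C=\prod\sigma_i$, and twist $\mathcal L^{-1}$ by $\boxtimes\mathcal O(b_i)$. The bad set is
$$B=\Big\{u\in C:h_P\Big(\sum u_i\Big)>\sum b_i(u_i)\Big\}.$$
Consider the open subset of $C\times P$ on which $\sum_i\langle\theta'-b_i,u_i\rangle>0$. It projects, with convex fibers, onto $B$ and onto
$$B'=\bigcup_i\bigcup_{\rho\in\sigma_i}\{\theta'\in P:\theta'_\rho>b_i(v_\rho)\}.$$
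Partitions of unity give sections of both projections, and straight-line homotopies show that both are homotopy equivalences. Hence $B\simeq B'$.

(a) The members of this union with $b_i(v_\rho)\ge a_\rho$ are empty. All the others are convex and contain $\theta$. So $B'$ is empty if all $b_i(v_\rho)\ge a_\rho$, and star-shaped otherwise. This proves the first formula.

For the second, twist by $\boxtimes\mathcal O(-b_i)$. The bad set is
$$\Big\{u\in C\setminus0:h_P\Big(\sum u_i\Big)\le\sum b_i(u_i)\Big\},$$
which is convex. If all $b_i(v_\rho)\le a_\rho-1$, it is empty, because then $\sum b_i(u_i)<\langle\theta,\sum u_i\rangle$ on $C\setminus0$. Otherwise it contains a ray of $C$. This proves the second formula.

(b) The sets $P^\rho=\{\theta'\in P:\theta'_\rho>a_\rho-1\}$, for $\rho\in J$, are nonempty, convex and open in $P$. Choose a minimal $J'\subset J$ for which their intersection is empty. Then $|J'|\ge2$.

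Set $b_i(v_\rho)=a_\rho-1$ for $\rho\in J'$, and $b_i(v_\rho)=a_\rho$ otherwise. By the nerve theorem, $B'=\bigcup_{\rho\in J'}P^\rho\simeq S^{|J'|-2}$. So (4) is nonzero in degree $|J'|-1>0$. ∎

## 5. Proofs of Theorem B and the Corollary

Let $K_\ell$ be the pushforward of $\mathcal O_{Z_\ell^\nu}$ to $X^{\ell+1}$, and define $N_a(K_\ell)$ on $X^\ell$ as before. We claim that
$$N_a(K_\ell)\text{ is a line bundle}\iff a\in\Theta_\ell.\tag{5}$$

If it is a line bundle, it equals $\mathcal O(-a)^{\boxtimes\ell}$, since the two agree outside codimension two. Adjunction gives a map on $Z_\ell^\nu$ from the pullback of $\mathcal O(-a)^{\boxtimes\ell}$ to $p_{\ell+1}^*\mathcal O(-a)$ that is the identity on the torus. So the support function of $\mathcal O(a)$ is subadditive, and $a$ is nef. For nef $a$ this function is $h_{P_a}$, and Lemma 3 proves (5).

In particular $\mathcal M(K_2)=\Theta_2$. The kernel $K_2$ is symmetric in its first two factors, so Theorem A gives the equivalence in part 1.

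**Normality.** Suppose $S\subset\Theta_\ell$ generates $\operatorname{Perf}X$. By Lemma 2 it is a full strong exceptional collection, and it equals $\Theta_2$. By (5) and the proof of Lemma 1, $K_\ell\cong K_{S,\ell}$. The bar complex then shows that evaluation
$$\bigoplus_{a\in S}\mathcal O(-a)^{\boxtimes\ell}\boxtimes\mathcal O(a)\longrightarrow K_\ell$$
is a surjection of sheaves.

Let $z^{m_\sigma}$ generate $\mathcal O(a)$ on the maximal chart $U_\sigma$. On $\prod U_{\sigma_i}\times U_\gamma$, the image of the summand $a$ is generated by $\boxtimes_i z^{m_\gamma-m_{\sigma_i}}$. Since $a$ is nef, $m_\gamma\in P_a$, so this function is regular on $\prod U_{\sigma_i}$. The image therefore lies in $\mathcal O_{Z_\ell}\subset K_\ell$. Hence $Z_\ell$ is normal.

Taking $S=\Theta_2$ and $\ell=2$ finishes part 1. Taking $S=\Theta^{\rm nef}$ and all $\ell$ proves sufficiency in part 2, together with its last sentence.

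**Necessity in part 2.** Suppose that the $K_\ell$ give the iterated products. By part 1, $\Theta_2$ generates. For $a\in\Theta_2$, every derived fiber of $N_a(K_\ell)$ is
$$\operatorname{RHom}(\mathcal O(a),\mathcal O_{x_1}\star\cdots\star\mathcal O_{x_\ell})=k.$$
By (5), $a\in\Theta_\ell$ for all $\ell$. Thus $\Theta_2=\Theta^{\rm nef}$. ∎

The adjunction argument also shows that the members of $\mathcal M(\mathcal O_Z)$ are nef: pull the adjoint map back to $Z^\nu$. For $X$ of Bondal–Ruan type, [IN] gives $\mathcal M(\mathcal O_Z)=\Theta$. So $\Theta=\Theta^{\rm nef}$, and these varieties are covered by part 2.

**Proof of the Corollary.** Uehara [Ue] shows that $\Theta^{\rm nef}$ is full on every smooth toric Fano threefold; see also [BDM, proof of Proposition 2.15]. This gives part 1. Part 3 follows from Theorem A, since those varieties have no full strong exceptional collection of line bundles.

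For part 2 we use Kleinschmidt's classification [Kl]. The Cox variables are $x_0,\dots,x_s$ of degree $(1,0)$ and $y_0,\dots,y_r$ of degrees $(-c_j,1)$, where $0=c_0\le\dots\le c_r$. A maximal cone omits one $x$-ray and one $y$-ray. The nef cone is the positive quadrant, and $K_0$ has rank $(s+1)(r+1)$. Two suitable maximal cones contain all the rays, so $\Theta_2=\Theta^{\rm nef}$.

We first show that $Z$ is normal. Its coordinate ring over $U_\sigma\times U_\tau\times U_\gamma$ is spanned by those $z^m\boxtimes z^{m'}$ for which some $\theta\in M$ satisfies
$$\theta\ge m\text{ on }\sigma,\qquad\theta\ge m'\text{ on }\tau,\qquad\theta\le0\text{ on }\gamma.$$
The normalization has the same description with $\theta$ real.

Write $(\theta_\rho)=(\xi_i,\eta_j)$, subject to $\sum\eta_j=0$ and $\sum\xi_i=\sum c_j\eta_j$. The displayed conditions are integer bounds on single coordinates, and some $\xi_i$ has no upper bound. The bounds on $\eta$ and the equation $\sum\eta_j=0$ define an integral polyhedron. Given a real solution, we can therefore make $\eta$ integral without decreasing $\sum c_j\eta_j$. Then round $\xi$ down, and increase a coordinate without upper bound to restore the second equation. This gives an integral solution, so $Z$ is normal.

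The members of $\Theta$ are the integral classes $\sum\alpha_\rho[D_\rho]$ with $0\le\alpha_\rho<1$. Hence $\Theta^{\rm nef}$ lies in the box $[0,s]\times[0,r]$. By the rank of $K_0$ and the projective bundle formula, it generates exactly when it contains every lattice point of the box.

Now $(s,r)\in\Theta$ exactly when some $\beta\in[0,1)^{r+1}$ has $\sum\beta_j=r$ and $\sum c_j\beta_j<1$. Since $\sum c_j\beta_j\ge c_0+\dots+c_{r-1}$, this forces $c_{r-1}=0$. Conversely, suppose $c_{r-1}=0$. Take $\beta_r=\epsilon$ small and the other coordinates equal to $1-\epsilon/r$. Scaling $\beta$ by $j/r$ shows that every $(i,j)$ in the box lies in $\Theta$. Theorem B now gives the stated classification, with $c=c_r$.

Finally, if $c\ge2$, then $\beta_r=1/c$ and $\beta_0=1-1/c$ give the further class $(-1,1)\in\Theta$. So $\Theta$ is too large to be exceptional. ∎

## 6. Proof of Theorem C

If $P_c$ is nonempty, the class of $c$ lies in the closed chamber of some $X_i$, and $h_{P_c}$ is the support function of $\mathcal O_{X_i}(c)$ [CLS, §14.4]. Write $\mathcal O(P_c)\in D_{\rm Cox}$ for its pullback to $\widetilde X$. Put $L_a=\mathcal O(P_a)$ for $a\in\Theta$, and $\omega=\omega_{\widetilde X}$.

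We use [BBB+, Theorem A and Proposition 1.3]: *the bundle $\bigoplus_{a\in\Theta}L_a^{-1}$ is a tilting generator of $D_{\rm Cox}$, and $D_{\rm Cox}$ is homologically smooth.*

**Step 1: two equivalences.**

The category $D_{\rm Cox}$ is closed under duals, so $\bigoplus L_a$ is also a tilting generator. A monomial $z^m$ maps $L_a$ to $L_b$ exactly when $P_a+m\subset P_b$. Since $a=\lceil\theta\rceil$ for some $\theta\in P_a$, this is equivalent to $a+m\le b$. The endomorphism algebra $A$ is therefore the category algebra of $Q_\Theta$, and
$$\Phi(F)(a)=R\Gamma(F\otimes L_a^{-1})$$
defines an equivalence $\operatorname{QC}_{\rm Cox}\simeq\operatorname{Fun}(Q_\Theta^{op},D(k))$.

Define also $\Phi'(F)(a)=R\Gamma(F\otimes\omega\otimes L_a)$. The stack $\widetilde X$ is proper over $A_0=H^0(\mathcal O_{\widetilde X})$, and $A$ is a finite $A_0$-algebra of finite global dimension. For $F\in D_{\rm Cox}$, Grothendieck duality [Ni] gives
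$$\Phi'(F)=\operatorname{RHom}_{A_0}(\Phi(F^\vee),\omega_{A_0}^\bullet)[-n].$$
Duality over $A_0$ exchanges bounded complexes of finitely generated left and right $A$-modules, and these are exactly the perfect complexes. Thus $\Phi'$ is an equivalence on compact objects. It preserves colimits, so it is an equivalence $\operatorname{QC}_{\rm Cox}\simeq\operatorname{Fun}(Q_\Theta,D(k))$.

**Step 2: closure under the products.**

The $\mathcal O(P_c)$ with $P_c$ full-dimensional generate $D_{\rm Cox}$. Indeed, line bundles generate $\operatorname{Perf}X_i$, and a Koszul complex expresses each through its twists by large powers of an ample bundle from the coarse space.

For two such polyhedra $P=P_c$ and $P'=P_{c'}$, we claim that
$$\mathcal O(P)\star\mathcal O(P')=\bigoplus_m\mathcal O\big(P\cap(P'+m)\big).\tag{6}$$
The sum is over those $m\in M$ for which the intersection is nonempty. The same formula holds for $\star'$, with the sum over full-dimensional intersections. Since $P\cap(P'+m)=P_{\min(c,c'+m)}$, these formulas prove closure.

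Decompose each product by characters of $\ker(T^2\to T)$. After translating $P'$, it suffices to compute the invariant summand. Restrict to a chart $U_\gamma$ and twist by $\mathcal O(-b)$. We apply (4) with
$$|\Delta|=\{(u,w)\in|\Sigma|^2:u+w\in\gamma\},\qquad\psi(u,w)=h_P(u)+h_{P'}(w)-b(u+w).$$
The function $\psi$ is convex. The cone $\{\psi\le0\}$ contains no line, because $P\times P'$ is full-dimensional. So both bad sets are convex, and we need only decide when they are empty.

If $P\cap P'=\varnothing$, separation gives a point $(u,-u)$ with $\psi<0$, so the summand for $\star$ vanishes. Otherwise linear programming duality gives
$$h_{P\cap P'}(v)=\min_{u+w=v}\big(h_P(u)+h_{P'}(w)\big).$$
Thus $\{\psi<0\}$ is empty exactly when $h_{P\cap P'}\ge b$ on $\gamma$. This proves (6).

If the interiors of $P$ and $P'$ are disjoint, there is a nonzero $(u,-u)$ with $\psi\le0$, so the summand for $\star'$ vanishes. If the interiors meet, there is no such point. Then $\{\psi\le0\}\setminus0$ is empty exactly when $h_{P\cap P'}>b$ on $\gamma\setminus0$. The pushforward is therefore $\omega\otimes\mathcal O(P\cap P')$, as required.

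**Step 3: the products are pointwise.**

Subadditivity of $h_{P_a}$ gives inclusions $p_3^*L_a\subset p_{12}^*(L_a\boxtimes L_a)$ on $\widetilde Z$, natural in $a\in Q_\Theta$. Also $p_{12*}\omega_{\widetilde Z}=\omega\boxtimes\omega$ by (4). We obtain maps of diagrams
$$L_a^{-1}\boxtimes L_a^{-1}\to p_{12*}p_3^*L_a^{-1},\qquad p_{12*}(\omega_{\widetilde Z}\otimes p_3^*L_a)\to(\omega\otimes L_a)^{\boxtimes2}.\tag{7}$$
They induce natural transformations
$$\Phi(F)\otimes\Phi(G)\to\Phi(F\star G),\qquad\Phi'(F\star'G)\to\Phi'(F)\otimes\Phi'(G).\tag{8}$$

Since $a\in\Theta$, Lemma 3(a) applies to every choice of cones. Its cases $\ell=1$ and $\ell=2$ show that both maps in (7) become isomorphisms after pushforward to any $X_i\times X_j$. By the projection formula, the maps (8) are isomorphisms when $F$ and $G$ are pulled back from $X_i$ and $X_j$. Such objects generate, so the maps are isomorphisms throughout $\operatorname{QC}_{\rm Cox}$. Transporting the pointwise structures along $\Phi$ and $\Phi'$ gives symmetric monoidal structures with products $\star$ and $\star'$.

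Pushforward from $T$ lands in $\operatorname{QC}_{\rm Cox}$ by base change, since $\pi_i^{-1}(T)=T$. Under $\operatorname{QC}(T)=\operatorname{Fun}(BM,D(k))$, convolution is the pointwise product. Under $\Phi$ or $\Phi'$, pushforward becomes restriction along the functor to $BM$ that sends $z^m$ to $m$. It is therefore symmetric monoidal.

**Step 4: the constructible side.**

The description of $Q_\Theta$-modules as sheaves on Bondal's stratification goes back to [Bo, FH]; see also [FS]. We prove the version with singular supports, using open polyhedra to compute stalks as in [Zh].

Every linearly independent set of the $v_\rho$ spans a cone in some $\Sigma_i$. To see this, extend it to a basis and choose a chamber inside the cone spanned by the degrees of the remaining variables [CLS, §15.2]. By Carathéodory's theorem, the fiber of $\Lambda_{\rm Cox}$ at $y$ is therefore
$$\Lambda_y=-\operatorname{cone}(v_\rho:y_\rho\in\mathbb Z).$$

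Work on $M_{\mathbb R}$, and write $\Lambda$ for the lifted Lagrangian. The map $\kappa:\theta\mapsto\lceil\theta\rceil$ is continuous when the open sets of $\widetilde\Theta$ are the upward closed sets. It gives a symmetric monoidal functor
$$\kappa^*:\operatorname{Fun}(\widetilde\Theta,D(k))\to\operatorname{Sh}(M_{\mathbb R}),\qquad(\kappa^*G)_\theta=G(\lceil\theta\rceil).$$
Its right adjoint sends $\mathcal F$ to $a\mapsto R\Gamma(V_a,\mathcal F)$, where
$$V_a=\{y:y_\rho>a_\rho-1\text{ for all }\rho\}.$$
The functor $\kappa^*$ sends representables to the sheaves $k_{V_a}$, whose singular supports lie in $\Lambda$. Since $\operatorname{Sh}_\Lambda$ is closed under colimits, $\kappa^*$ takes values in it.

We claim that for $\mathcal F\in\operatorname{Sh}_\Lambda$ and $a=\lceil\theta\rceil$, the map
$$R\Gamma(V_a,\mathcal F)\to\mathcal F_\theta\tag{9}$$
is an isomorphism. On $V_a$ put
$$g(y)=|y|^2-\sum_\rho\log(y_\rho-a_\rho+1),\qquad f(y)=g(y)-g(\theta)-dg_\theta(y-\theta).$$
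The function $f$ is proper and strictly convex, with its minimum at $\theta$. Hence $df_y(y-\theta)>0$ for $y\ne\theta$.

If $y\in V_a$ and $y_\rho\in\mathbb Z$, then $y_\rho\ge a_\rho\ge\theta_\rho$. So every covector in $\Lambda_y$ is nonpositive on $y-\theta$, and $df_y\notin\Lambda_y$ for $y\ne\theta$. The microlocal Morse lemma ([KS, Corollary 5.4.19], and [RS] for unbounded complexes) now gives
$$R\Gamma(V_a,\mathcal F)\cong R\Gamma(\{f<\epsilon\},\mathcal F)$$
for every $\epsilon>0$. These sets form a neighborhood basis of $\theta$, which proves (9).

By (9), the unit and counit of the adjunction are isomorphisms. So $\kappa^*$ is an equivalence onto $\operatorname{Sh}_\Lambda$, which is therefore closed under $\otimes_k$. Passing to $M$-equivariant objects gives the symmetric monoidal equivalence
$$\operatorname{Fun}(Q_\Theta,D(k))\simeq\operatorname{Sh}_{\Lambda_{\rm Cox}}(M_{\mathbb R}/M).\qquad∎$$

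**Remark.** The products are birationally glued in the following sense. Formula (4) depends only on the support of the fan. So $\mathcal O_{\widetilde Z}$ and $\omega_{\widetilde Z}$ push forward to the structure sheaf and the canonical sheaf of the normalized graph closure in $X_i\times X_j\times X_l$. These are the kernels of $\pi_{l*}(\pi_i^*F\star\pi_j^*G)$ and $\pi_{l*}(\omega\otimes(\pi_i^*F\star'\pi_j^*G))$, respectively.

## References

- [AP] K. Altmann, D. Ploog, *Displaying the cohomology of toric line bundles*, Izv. Math. 84 (2020).
- [BBB+] M. Ballard, C. Berkesch, M. Brown, L. Cranton Heller, D. Erman, D. Favero, S. Ganatra, A. Hanlon, J. Huang, *King's Conjecture and the Cox category*, arXiv:2501.00130.
- [BDM] M. Ballard, A. Duncan, P. McFaddin, *The toric Frobenius morphism and a conjecture of Orlov*, arXiv:1709.07128.
- [Bo] A. Bondal, *Derived categories of toric varieties*, Oberwolfach Rep. 3 (2006).
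- [CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.
- [Ef] A. Efimov, *Maximal lengths of exceptional collections of line bundles*, J. London Math. Soc. 90 (2014).
- [FH] D. Favero, J. Huang, *Homotopy path algebras*, Selecta Math. (2025).
- [FS] D. Favero, M. Sapronov, *Line bundle resolutions via the coherent-constructible correspondence*, arXiv:2411.17873.
- [GG] R. Gordon, E. Green, *Graded Artin algebras*, J. Algebra 76 (1982).
- [HHL] A. Hanlon, J. Hicks, O. Lazarev, *Resolutions of toric subvarieties by line bundles and applications*, Forum Math. Pi 12 (2024).
- [HP] L. Hille, M. Perling, *A counterexample to King's conjecture*, Compos. Math. 142 (2006).
- [IN] D. Ito, J. S. Nolan, *Geometric construction of quiver tensor products*, arXiv preprint, October 2025.
- [Kl] P. Kleinschmidt, *A classification of toric varieties with few generators*, Aequationes Math. 35 (1988).
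- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [Ni] F. Nironi, *Grothendieck duality for Deligne–Mumford stacks*, arXiv:0811.1955.
- [RS] M. Robalo, P. Schapira, *A lemma for microlocal sheaf theory in the ∞-categorical setting*, Publ. RIMS 54 (2018).
- [Ue] H. Uehara, *Exceptional collections on toric Fano threefolds and birational geometry*, arXiv:1012.4086.
- [Zh] P. Zhou, *Twisted polytope sheaves and coherent-constructible correspondence for toric varieties*, Selecta Math. 25 (2019).
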